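\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\ainv}{a^{\leftarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Self-Affine Fluctuations and Mass Extinctions in Killed Branching Random Walks with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heavy-tailed branching random walk killed below the barrier $a(n/m)$, where $a$ is the inverse-tail scale, can survive when $m>4$. Samanta and Roy found the common growth rate of its log-population and of its maximum on this scale, and asked about the fluctuations. We determine them.

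Let $q<Q$ be the roots of $r^2-mr+m=0$. Both quantities fluctuate on the scale $n^\kappa$, where
$$
\kappa=\frac{\log q}{\log Q}.
$$
This exponent takes every value in $(0,1)$ as $m$ varies. Along geometric sequences of generations, the two rescaled fluctuations converge almost surely to the same random function $G$. It satisfies $G(Qx)=qG(x)$ and has a dense set of downward jumps. Correspondingly, the surviving population collapses again and again. For $0<\beta<\kappa$, the number of generations before $n$ in which it shrinks by a factor of at least $\exp(n^\beta)$ is $n^{1-\beta/\kappa+o(1)}$.

It follows that no affine normalization of the population has a non-degenerate limit law, which answers a question of Samanta and Roy. The results cover regularly varying and lognormal-type tails.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study a branching random walk with mean offspring $\mu>1$ and heavy-tailed displacements, in which a lineage is removed the first time it goes below $b_n=a(n/m)$. Here $a(t)$ is the level that one displacement exceeds with probability of order $\mu^{-t}$. Samanta \cite{Sam} proved that the survival threshold is $m=4$. For $m>4$, Samanta and Roy \cite{SR} proved that the number $A_n$ of alive particles and their maximal position $M_n$ satisfy
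$$
\log_\mu A_n=\gamma n+o(n),\qquad \ainv(M_n)=\gamma n+o(n),\qquad \gamma=\frac{1+\sqrt{1-4/m}}2,
$$
almost surely on survival. They also obtained a Gumbel law for the maximum. Its centering is a weighted sum of $A_0,\dots,A_{n-1}$, so it leaves both $o(n)$ terms undetermined. Their first open problem asks whether $A_n$ has a non-degenerate limit law after centering and scaling.

Without killing, the logarithm of the population is within $O(1)$ of a linear function. We show that killing changes this completely. The two error terms have polynomial order, and they are described by one random, self-affine and densely discontinuous function. The population grows exponentially, but it passes through mass extinctions whose sizes obey a power law.

\subsection{Model and main results}

Let $\mathbb T$ be a Galton--Watson tree with root $\rho$ and offspring variable $\xi$, where
$$
\mu:=\E\xi>1,\qquad \E\xi^2<\infty .
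$$
The vertices $v\ne\rho$ carry iid copies $X_v$ of a real random variable $X$, independent of the tree. Write $|v|$ for the generation of $v$ and $S(v):=\sum_{\rho\prec w\preceq v}X_w$ for its position. Fix $m>4$ and a strictly increasing function $a:(0,\infty)\to(0,\infty)$, and put
$$
b_n:=a(n/m),\qquad \ainv(x):=\inf\{t>0:a(t)\ge x\}.
$$
A vertex $v$ is \emph{alive} if $S(w)\ge b_{|w|}$ whenever $\rho\prec w\preceq v$. Let $A_n$ be the number of alive vertices in generation $n$, let $M_n$ be their maximal position, and let $\cS:=\{A_n\ge1\text{ for all }n\}$.

Throughout the paper we make three assumptions, which are discussed in Section~\ref{sec:assumptions}.
\begin{itemize}
\item There are constants $0<c\le C<\infty$ such that
\begin{equation}\tag{A1}\label{A1}
c\mu^{-n/m}\le\P(X\ge b_n)\le C\mu^{-n/m},\qquad n\ge1 .
\end{equation}
\item There is an integer $L\ge1$ such that, for every $\theta\in(0,1)$ and all large $n$,
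\begin{equation}\tag{A2}\label{A2}
b_n-b_{n-L}\ge n\,b_{\lceil\theta n\rceil}.
\end{equation}
\item The left tail satisfies
\begin{equation}\tag{A3}\label{A3}
\P(X<-b_n)=O(1/n).
\end{equation}
\end{itemize}
Define
$$
q:=\frac{m-\sqrt{m^2-4m}}2,\qquad Q:=\frac{m+\sqrt{m^2-4m}}2,\qquad \kappa:=\frac{\log q}{\log Q}.
$$
We shall use without comment that $1<q<2<Q$, that $q+Q=qQ=m$, and that $\gamma=1/q=Q/m=1-1/Q$. The exponent $\kappa$ decreases from $1$ to $0$ as $m$ increases from $4$ to $\infty$.

\begin{theorem}[Scaling limit of the fluctuations]\label{thm:limit}
We have $\P(\cS)>0$. Almost surely on $\cS$, there is a c\`adl\`ag function $G:(0,\infty)\to\R$, satisfying
$$
G(Qx)=qG(x),\qquad x>0,
$$
with the following property. For every $x>0$ and every sequence of integers $n_k\sim Q^kx$, all limit points of
$$
\frac{\log_\mu A_{n_k}-\gamma n_k}{q^k}\qquad\text{and}\qquad\frac{\ainv(M_{n_k})-\gamma n_k}{q^k}
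$$
lie in $[G(x),G(x-)]$. In particular, both sequences converge to $G(x)$ at every continuity point $x$ of $G$.
\end{theorem}

Since $q^k=(Q^k)^\kappa$, both fluctuations are $O(n^\kappa)$. The next result shows that this order is exact and that the limit is random.

\begin{theorem}[Structure of the limit]\label{thm:structure}
The function $G$ has the following properties.
\begin{enumerate}
\item Almost surely on $\cS$, there is $C<\infty$ such that
$$
G(y)-G(x)\le C(y-x)^\kappa\log\frac{2y}{y-x},\qquad 0<x<y .
$$
In particular, all jumps of $G$ are downward.
\item Almost surely on $\cS$, in every non-degenerate compact interval of $(0,\infty)$, the number of jumps of $G$ of size at least $\varepsilon$ is $\varepsilon^{-1/\kappa+o(1)}$ as $\varepsilon\downarrow0$.
\item For every $y>0$, we have $\P(G(x)\ge yx^\kappa\text{ for all }x>0\mid\cS)>0$.
\end{enumerate}
\end{theorem}

A discontinuity of the scaling limit could in principle be spread over many generations. In fact, losses of the corresponding order occur in a single generation.

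\begin{theorem}[Power law for mass extinctions]\label{thm:crash}
Almost surely on $\cS$, for every $\beta\in(0,\kappa)$,
$$
\#\bigl\{i\le n:\ A_{i+1}\le e^{-n^\beta}A_i\bigr\}=n^{1-\beta/\kappa+o(1)} .
$$
Moreover, $\max_{i\le n}\log(A_i/A_{i+1})=n^{\kappa+o(1)}$.
\end{theorem}

We can now answer the question in \cite[Section~7(i)]{SR}.

\begin{corollary}[Absence of limit laws]\label{cor:nolaw}
There are no constants $\alpha_n\in\R$ and $\beta_n>0$ for which $(A_n-\alpha_n)/\beta_n$ has a non-degenerate limit law under $\P(\,\cdot\mid\cS)$, even along a subsequence. The same holds for $M_n$ if $b_n\ge2b_{n-L}$ for some $L$ and all large $n$, and in particular for regularly varying tails.
\end{corollary}

\subsection{The mechanism behind the fluctuation exponent}\label{sec:mechanism}

We first give a heuristic explanation. A typical particle alive at generation $n$ descends from a jump of size about $b_n$. The first such jumps occur at the time $\Pi(n)$ when the population first reaches $\mu^{n/m}$. Their descendants multiply freely until generation $n$, so
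$$
\log_\mu A_n\approx n-\Pi(n).
$$
Applied at generation $\Pi(n)$, this gives the closed equation $n/m\approx\Pi(n)-\Pi(\Pi(n))$. Equivalently,
$$
n-Q\Pi(n)\approx q\,\bigl[\Pi(n)-Q\Pi(\Pi(n))\bigr].
$$
Thus a deviation from the linear solution $\Pi(n)=n/Q$ is multiplied by $q$ whenever time is multiplied by $Q$. This explains the exponent $\kappa$ and the self-affinity.

Now suppose that a jump of size $b_n$ occurs $J$ generations too early. Its family dominates the population until the barrier reaches it near generation $n$, and then $\log_\mu A$ drops by about $J$. At growth rate $\gamma=1/q$, the recovery takes about $qJ$ generations. No new record jumps are produced in the meantime, and this causes a drop of about $qJ$ near generation $Qn$. One early jump therefore starts an infinite sequence of growing extinctions. Those of size $s$ near generation $n$ originate near generation $ns^{-1/\kappa}$, which suggests the power law.

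The following theorem makes the equation for $\Pi$ precise. Non-integer arguments of $\Pi$ are rounded down, and $\Pi^j$ denotes the $j$-th iterate.

\begin{theorem}[The iterative equation]\label{thm:equation}
Almost surely on $\cS$, there are $C<\infty$ and a nondecreasing map $\Pi:\Z_+\to\Z_+$, with $\Pi(n)\le n/2$ and $\Pi(n)\sim n/Q$, such that
\begin{equation}\label{eq:iterative}
\bigl|\,n-m\Pi(n)+m\Pi^2(n)\bigr|\le C\log(n+2),\qquad n\ge0,
\end{equation}
and, for all large $n$,
\begin{equation}\label{eq:sandwich}
\Pi(n)-C\le n-\log_\mu A_n\le\Pi(n+C\log n).
\end{equation}
\end{theorem}

\subsection{Assumptions and examples}\label{sec:assumptions}

Condition \eqref{A1} is the two-sided calibration of \cite{SR}. Condition \eqref{A2} says that displacements of a smaller scale cannot delay the death of a lineage by more than $L$ generations. It forces $b_n$ to grow faster than every polynomial, so \eqref{A3} holds if the negative part of $X$ has a moment of some positive order.

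\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item The hypotheses of \cite[Theorems 1.2 and 1.3]{SR} imply \eqref{A1}--\eqref{A3}, and also $b_n\ge2b_{n-L}$ for large $n$.
\item Suppose that $\P(X\ge a(t))\sim\mu^{-t}$. Then \eqref{A1} and \eqref{A2} hold if the right tail is regularly varying with negative index, if $X$ is lognormal, or if $\P(X\ge x)=\exp\{-(\log x)^\alpha\}$ for large $x$ and any $\alpha>0$.
\end{enumerate}
\end{lemma}

We do not need the uniform one-big-jump condition (BJ) of \cite{SR}. In \cite[Section~7(iv)]{SR} it is asked whether their bounded-deficit theorem, the only step in which they use (BJ), extends to the last example with $\alpha>1$. Proposition~\ref{prop:deficit} shows that it does.

\subsection{Comparison with literature}

For light tails, the centered maximum of a branching random walk has fluctuations of order one, and the early generations contribute a single random shift \cite{LS,Aid}. For regularly varying tails without killing, $M_n/a(n)$ converges in law \cite{Dur}, as does the extremal process \cite{BHR}. See \cite{Gan,BDGP} for other heavy tails. Corollary~\ref{cor:nolaw} shows that Durrett's theorem has no analogue under killing.

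The closest works are \cite{Sam,SR}. We know of no earlier result on the second-order terms in this model. From these papers we take the use of record displacements and of subtrees with truncated negative displacements. Horizons, deficits and the special-chain count are due to \cite{SR}. Section~\ref{sec:first} follows their route to the growth rate $\gamma$. The new point there is the first step of Proposition~\ref{prop:deficit}, which replaces (BJ).

Self-consistent equations for growth driven by rare long jumps appear in \cite{HF}. A recursion with many periodic solutions governs the branching model with selection and mutation of \cite{PKTM}. Without its error term, \eqref{eq:iterative} is a polynomial-like iterative equation, and it is classical to study continuous solutions of such equations through their characteristic roots; see \cite{DM} and the references there. Here we need approximate and discontinuous solutions. A deterministic relative of $G$ is L\'evy's function, a sum of geometrically rescaled sawtooth functions; see \cite{JLZ}.

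Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:first} contains the basic estimates and the first-order growth. Theorem~\ref{thm:equation} is proved and analysed in Section~\ref{sec:equation}. Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}, parts (i) and (iii) of Theorem~\ref{thm:structure}, and Corollary~\ref{cor:nolaw}. Section~\ref{sec:crash} proves Theorem~\ref{thm:structure}(ii) and Theorem~\ref{thm:crash}. Section~\ref{sec:discussion} lists open questions, and Lemma~\ref{lem:examples} is proved in the appendix.

\section{Strategy of proofs}\label{sec:strategy}

\noindent\textbf{Reduction to an equation.}
We compare $n-\log_\mu A_n$ with the time at which the population first reaches $\mu^{n/m}$. Once the growth rate $\gamma$ is known, lineages that stay alive by adding two comparable jumps are negligible. The comparison then holds with logarithmic errors, and it gives \eqref{eq:iterative}.

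\medskip\noindent\textbf{The scaling limit.}
Up to logarithmic errors, applying $\Pi$ divides $n-q\Pi(n)$ by $Q$ and divides $n-Q\Pi(n)$ by $q$. Since $\Pi$ is monotone, increments of the second function are bounded above by those of the first. This yields a one-sided H\"older estimate, which lets us compare different scales and proves convergence.

\medskip\noindent\textbf{Producing extinctions.}
Equation \eqref{eq:iterative} amplifies any step of $\Pi$ that exceeds a large multiple of $\log n$. It cannot show that such steps exist, since $\lfloor n/Q\rfloor$ is a solution. Steps of that size are also too unlikely to be produced directly by early jumps. We therefore begin with delays of order $(\log n)^{1/3}$, of which there are $n^{1-o(1)}$. We follow each through $O(\log\log n)$ rounds of the mechanism of Section~\ref{sec:mechanism}. The location of each round is known before the relevant jumps are sampled, so a sharper local comparison applies there. A deterministic covering estimate then shows that enough of the resulting steps remain distinct.

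\medskip
In probability estimates, $c$ and $C$ are deterministic positive constants that may change from line to line. In almost sure statements, constants and the meaning of ``large'' may depend on the realization.

\section{Founders and first-order growth}\label{sec:first}

\subsection{Founders and their families}

Let $\cF_t$ be generated by the tree and its displacements up to generation $t$. Put
$$
f(n):=\log_\mu A_n,\qquad g(n):=n-f(n),\qquad B_t:=\sum_{s\le t}A_s,\qquad \ell(t):=m\log_\mu B_t,
$$
and define the stopping times
$$
T_s(y):=\min\{t\ge s:A_s+\dots+A_t\ge\mu^{y/m}\},\qquad T(y):=T_0(y).
$$
The \emph{horizon} $H(v)$ is the largest $h\ge1$ with $X_v\ge b_h$, or $0$ if there is none. We call $v$ an \emph{$h$-founder} if its parent is alive and $X_v\ge b_h$. By \eqref{A1}, we may enlarge $L$ so that
\begin{equation}\label{eq:window}
\P(b_n\le X<b_{n+L})\ge c\mu^{-n/m}.
\end{equation}
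Fix $\theta\in(0,1)$. For large $n$, \eqref{A2} implies that if $|v|\le n$ and $S(v)\ge b_n$, then
\begin{equation}\label{eq:dichotomy}
\text{the ancestral line of $v$ has one displacement $\ge b_{n-L}$ or two $\ge b_{\lceil\theta n\rceil}$.}
\end{equation}

Given a large target generation $n$, we \emph{retain} an edge if its displacement is at least $-b_{\lceil n/2\rceil}$. An $(n+L)$-founder of generation at most $n$ is called \emph{protected}, as are its descendants through retained edges up to generation $n$. Alive positions are nonnegative. By \eqref{A2}, protected vertices therefore have position at least $b_n$ and are alive.

By \eqref{A3}, the retained descendants of a vertex form a Galton--Watson process $(Z_k)$ with mean $\mu(1-O(1/n))$. Hence $\E Z_k\ge c\mu^k$ and $\E Z_k^2\le C\mu^{2k}$ for $k\le n$. For independent copies $Z^1,\dots,Z^r$, the Paley--Zygmund and Chebyshev inequalities give
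\begin{equation}\label{eq:retained}
\P(Z_k\ge c\mu^k)\ge c,\qquad \P(Z^1_k+\dots+Z_k^r<cr\mu^k)\le C/r,\qquad k\le n .
\end{equation}

\begin{lemma}\label{lem:founders}
For large $n$, $s\in\Z_+$ and $x\ge0$, each of the following statements fails with conditional probability at most $C\mu^{-x/m}$ given $\cF_s$.
\begin{enumerate}
\item There is no $n$-founder in generations $s+1,\dots,T_s(n-x)$.
\item If $\sigma:=T_s(n+x)<n$, then $A_n\ge\mu^{n-\sigma}$, and $M_t\ge b_n$ for $\sigma<t\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generations $s,\dots,T_s(n-x)-1$ contain at most $\mu^{(n-x)/m}$ alive vertices. Since $\{t<T_s(n-x)\}\in\cF_t$, the expected number of founders in (i) is at most $C\mu^{-x/m}$.

For (ii), let $P_t$ count the protected vertices of generation $t$, and put $p:=\P(X\ge b_{n+L})$. Choose $z\in(0,1)$ with $\E z^\xi<z$. For large $n$, the number of protected children of a protected vertex has generating function at most $ze^{-c}$ at $z$. For any other alive vertex, this generating function equals $\E(1-(1-z)p)^\xi\le e^{-cp}$. Thus
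$$
\E[z^{P_{t+1}}\mid\cF_t]\le z^{P_t}e^{-cpA_t},\qquad t<n .
$$
Stopping the supermartingale $z^{P_t}\exp(cp\sum_{s\le i<t}A_i)$ at $(\sigma+1)\wedge n$ gives
$$
\E[z^{P_{\sigma+1}};\sigma<n\mid\cF_s]\le\exp(-c\mu^{x/m}).
$$
So $\sigma<n$ implies $P_{\sigma+1}\ge c\mu^{x/m}$, outside an event of conditional probability at most $C\mu^{-x/m}$. By \eqref{eq:retained}, outside another such event these vertices have at least $c\mu^{x/m}\mu^{n-\sigma}$ protected descendants in generation $n$. This proves (ii) for $x$ above a fixed constant. For smaller $x$, increase $C$.
\end{proof}

Put $K_n:=10m\log_\mu n$. For $i=1,2$, let $A_n^{(i)}(h)$ count the alive vertices of generation $n$ that have at least $i$ ancestral displacements $\ge b_h$.

\begin{lemma}\label{lem:global}
Almost surely on $\cS$, the following hold for all large $n$.
\begin{enumerate}
\item There is no $n$-founder up to generation $T(n-K_n)$.
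\item We have $g(n)\le T(n+K_n)$, and $M_t\ge b_n$ for $T(n+K_n)<t\le n$.
\item For $n/2\le h\le n$ and $i=1,2$, we have $A_n^{(i)}(h)\le\mu^{n-T(h-K_n)-(i-1)h/m}$.
\item For fixed $k$ and $\varepsilon>0$, the horizons of any $k$ distinct vertices on an ancestral line of length $n$ sum to at most $(m+\varepsilon)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:founders} and Borel--Cantelli. Note that (ii) is trivial on $\cS$ when $T(n+K_n)\ge n$.

For (iii), put $\tau:=T(h-K_n)$. By (i), all $h$-founders are born after generation $\tau$, so we may assume $\tau<n$. Consider the vertices of generation $n$ with an alive ancestor in generation $\tau$ and at least $i$ later displacements $\ge b_h$. Given $\cF_\tau$, their expected number is at most $Cn^2A_\tau\mu^{n-\tau-ih/m}$. By Markov's inequality and Borel--Cantelli, their number is eventually at most $n^3$ times this bound, simultaneously for all $h$. In the same way, $A_{t+1}\le t^2A_t$ eventually. Hence $A_\tau\le n^2\mu^{(h-K_n)/m}=n^{-8}\mu^{h/m}$, which proves (iii).

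For (iv), take $1/(m+\varepsilon)<\eta<1/m$. By \eqref{A1}, $\E\mu^{\eta H}<\infty$. The expected number of violations is therefore at most $C^kn^k\mu^{n-\eta(m+\varepsilon)n}$, which is summable.
\end{proof}

\subsection{Bounded deficits}

Following \cite{SR}, call $d(v):=q|v|-H(v)$ the \emph{deficit} of $v$.

\begin{proposition}\label{prop:deficit}
There is a constant $\Delta$ such that, almost surely, every infinite ray of alive vertices contains infinitely many vertices with a record displacement and deficit at most $\Delta$.
\end{proposition}

\begin{proof}
Let $\Delta\ge L+1$ be an integer. Since $b_n/n\to\infty$, the displacements on an alive ray have infinitely many record times $t_1<t_2<\cdots$. Let $h_i$ be the horizon at time $t_i$. Suppose that $h_i\le qt_i-\Delta$ for all large $i$.

\emph{Step 1: the records are isolated.}
By \eqref{eq:dichotomy} at generation $t_{i+1}-1$, we have $h_i\ge(1-o(1))t_{i+1}$. Hence $\limsup t_{i+1}/t_i\le q$. Take any subsequence of indices $i$ along which $s_j:=\lim t_{i+j}/t_i$ exists for every $j\in\Z$, and put $\Sigma_j:=\sum_{l\le j}s_l$. Then $s_{j+1}\le qs_j$, and Lemma~\ref{lem:global}(iv) gives
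$$
\Sigma_{j+1}\le ms_j=m(\Sigma_j-\Sigma_{j-1}).
$$
Thus $u_j:=\Sigma_{j+1}-q\Sigma_j$ satisfies $u_j\le0$ and $u_j\le Qu_{j-1}$. Also $|u_j|\le q\Sigma_j=O(q^j)$ as $j\to\infty$. Since $Q>q$, all $u_j$ vanish, and $s_j=q^j$. It follows that $h_i\sim t_{i+1}\sim qt_i$.

Consequently $(h_i+\dots+h_{i-k})/t_i\to q(1+\dots+q^{-k})$, and this tends to $m$ as $k\to\infty$. By Lemma~\ref{lem:global}(iv), the non-record vertices before $t_i$ have horizon $o(t_i)$. Up to generation $n=t_{i+1}-1$, all vertices except the $i$-th record therefore have horizon at most $(1/q+o(1))n$. Using \eqref{eq:dichotomy} with $\theta>1/q$, we obtain $t_{i+1}\le h_i+L+1$ for all large $i$.

\emph{Step 2: the special-chain count of \cite{SR}.}
It remains to exclude infinite chains $v_0\prec v_1\prec\cdots$ with $d(v_i)\ge\Delta$ and $|v_{i+1}|\le H(v_i)+L+1$. Given $v$ with $\lfloor d(v)\rfloor=j$, the expected number of possible successors $v'$ with $\lfloor d(v')\rfloor=j'$ is at most
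$$
C\sum_{t\le q|v|-j+L+1}\mu^{t-|v|-(qt-j')/m}\le C\mu^{(j'-Qj)/m}.
$$
For fixed $v_0$, the expected number of chains with $\lfloor d(v_i)\rfloor=j_i$ for $1\le i\le k$ is thus at most $C^k\mu^{(j_k-(Q-1)(j_1+\dots+j_{k-1}))/m}$. Summing over all choices with $j_k\le j_1+\dots+j_{k-1}$ gives at most
$$
C^k\Bigl(\sum_{j\ge\Delta}\mu^{-(Q-2)j/m}\Bigr)^{k-1}.
$$
For large $\Delta$ this is summable in $k$. Almost surely, along any infinite chain the sums $j_1+\dots+j_k$ then eventually at least double at each step. This is impossible, since $j_k\le q|v_k|\le q^{k+1}|v_0|$ and $q<2$. A union over the countably many labels $v_0$ completes the proof.
\end{proof}

\subsection{The growth rate}

\begin{proposition}\label{prop:growth}
Almost surely on $\cS$, $f(n)\sim\gamma n$. Hence $\ell(t)\sim Qt$ and $T(y)\sim y/Q$.
\end{proposition}

\begin{proof}
Put $\bar\gamma:=\limsup f(n)/n$. We first show that $\bar\gamma\ge\gamma$ on $\cS$.

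Suppose that $mf(n)\ge qn+D$ at a large generation $n$, and condition on $\cF_n$. For an integer $x$, set
$$
n_0:=n-f(n),\qquad n_1:=n,\qquad n_{j+1}:=\lfloor m(n_j-n_{j-1})\rfloor-x-j .
$$
The numbers $u_j:=n_{j+1}-qn_j$ satisfy $Qu_0\ge D$ and $u_j\ge Qu_{j-1}-x-j-1$. If $D$ is large in terms of $x$, then $u_j\ge Q^j$ for all $j$. The analogous recursion gives $n_{j+1}-Qn_j=O(q^j)$. So $(n_j)_{j\ge1}$ is increasing and $n_{j+1}/n_j\to Q$. By Lemma~\ref{lem:founders}(ii), the inequality $f(n_j)\ge n_j-n_{j-1}$ passes from $j$ to $j+1$ except with probability $C\mu^{-(x+j)/m}$. We can therefore fix $x$ and $D$ so that $\bar\gamma\ge\gamma$ with conditional probability at least $1/2$.

Next, by \eqref{eq:retained}, an $(n+L)$-founder of generation $t\le n$ ensures, with conditional probability at least $c$, that
\begin{equation}\label{eq:start}
mf(n)-qn\ge m(n-t)-qn-C=Q(n-qt)-C .
\end{equation}
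Apply this to an alive vertex of a large generation $t$ with deficit at most $\Delta$, taking $n=\lfloor qt\rfloor-\Delta-L$. We obtain $A_n\ge c\mu^{qn/m}$. Fix $D'$ and put $n':=\lceil q(n+1)+D'\rceil$. With probability bounded away from zero, generation $n+1$ then contains an $(n'+L)$-founder. If $D'$ is large, a second use of \eqref{eq:start} gives $mf(n')\ge qn'+D$.

On $\cS$ there is an infinite alive ray. By Proposition~\ref{prop:deficit}, $\P(\bar\gamma\ge\gamma\mid\cF_t)\ge c$ for infinitely many $t$. L\'evy's zero--one law gives $\bar\gamma\ge\gamma$ almost surely on $\cS$.

Now fix $\beta\in(1/Q,\gamma)$. Since $m\beta(1-\beta)>1$, we can choose $1/(1-\beta)<r_1<r_2<m\beta$. If $t$ is large and $f(t)\ge\beta t$, then Lemma~\ref{lem:global}(ii) gives $f(n)\ge n-t\ge\beta n$ for every integer $n\in[r_1t,r_2t]$. So this inequality spreads from a late integer interval $[t,t']$ to $[r_1t,r_2t']$. Since $r_2>r_1$, the successive intervals eventually overlap. Hence $\liminf f(n)/n\ge\beta$, and we let $\beta\uparrow\gamma$.

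Finally, fix $\theta\in(1/2,1)$. By \eqref{eq:dichotomy}, $A_n=A_n^{(1)}(\lceil\theta n\rceil)$ for large $n$, so $f(n)\le n-T(\theta n-K_n)$ by Lemma~\ref{lem:global}(iii). In particular $\bar\gamma\le1$. Since $T(y)\ge(1-o(1))y/(m\bar\gamma)$, we get $\bar\gamma\le1-\theta/(m\bar\gamma)$. Letting $\theta\uparrow1$ yields $m\bar\gamma(1-\bar\gamma)\ge1$, and so $\bar\gamma\le\gamma$.
\end{proof}

\section{The iterative equation and its solutions}\label{sec:equation}

\subsection{Derivation of the equation}

We work almost surely on $\cS$. Chebyshev's inequality and Borel--Cantelli show that $A_{t+1}\le\mu A_t+tA_t^{1/2}$ eventually. Since $A_t$ grows exponentially, for large $t$ and all $r\ge0$,
\begin{equation}\label{eq:slope}
A_{t+r}\le2\mu^rA_t,\qquad B_{t+r}\le C\mu^rB_t .
\end{equation}
Define $T^*(y):=\min\{t:A_t\ge\mu^{y/m}\}$. Applying \eqref{eq:slope} at $T(y)-1$ and $T^*(y)-1$ gives, for large $y$ and all $r\ge0$,
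\begin{equation}\label{eq:lip}
T(y+r)\ge T(y)+\frac rm-C,\qquad T^*(y+r)\ge T^*(y)+\frac rm-C .
\end{equation}
By Lemma~\ref{lem:global}(iii) and Proposition~\ref{prop:growth},
$$
A_n^{(2)}(\lceil\theta n\rceil)\le\mu^{(1-\theta/Q-\theta/m)n+o(n)},
$$
which is $o(A_n)$ if $\theta$ is close to $1$. Hence \eqref{eq:dichotomy} gives
\begin{equation}\label{eq:onejump}
A_n\le2A_n^{(1)}(n-L)
\end{equation}
for large $n$. Parts (ii) and (iii) of Lemma~\ref{lem:global} now yield
\begin{equation}\label{eq:gT}
T(n-L-K_n)-C\le g(n)\le T(n+K_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Set $\Pi(n):=T^*(n-2K_n)$ for $n\ge n_*$, and $\Pi(n):=0$ for $n<n_*$. By Proposition~\ref{prop:growth}, $\Pi(n)\sim n/Q$. For a large enough random $n_*$, the map is nondecreasing and $\Pi(n)\le n/2$.

Since $B_t\le(t+1)\max_{s\le t}A_s$, we have $T(y)\le T^*(y)\le T(y+K_y/2)$ for large $y$. Therefore, for large $n$,
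\begin{equation}\label{eq:PiT}
\Pi(n)\le T(n-L-K_n)\le T(n)\le T(n+K_n)\le\Pi(n+4K_n).
\end{equation}
Together with \eqref{eq:gT}, this proves \eqref{eq:sandwich}.

Let $t=\Pi(n)$. By \eqref{eq:slope}, $mf(t)=n+O(\log n)$. The population at time $t$ exceeds all earlier ones. So, with $t':=\lfloor t-4K_t\rfloor$,
$$
t'-\Pi(t)\le f(t')\le f(t)\le t-\Pi(t)+C .
$$
Thus $n=m(t-\Pi(t))+O(\log n)$. This is \eqref{eq:iterative} for large $n$, and enlarging $C$ covers the other values.
\end{proof}

\subsection{Orbits, cells and steps}

The rest of this section is deterministic. It uses only \eqref{eq:iterative} and the properties of $\Pi$ listed before it. Write
$$
\lambda(n):=\log(n+2),\qquad U(n):=n-q\Pi(n),\qquad V(n):=n-Q\Pi(n).
$$

\begin{lemma}[Orbits]\label{lem:orbits}
Uniformly in $n,j\ge0$, with $n_j:=\Pi^j(n)$,
\begin{gather}
Q^{-j}U(n)=U(n_j)+O(\lambda(n_j)),\qquad q^{-j}V(n)=V(n_j)+O(\lambda(n_j)),\label{eq:orbit}\\
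|V(n)|\le Cn^\kappa,\qquad |n_j-Q^{-j}n|\le C(1+Q^{-j}n)^\kappa.\label{eq:position}
\end{gather}
Moreover, for $0\le n<n'$,
\begin{equation}\label{eq:holder}
V(n')-V(n)\le C(n'-n)^\kappa\log\frac{2n'}{n'-n}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:iterative} gives $U(n)=QU(n_1)+O(\lambda(n))$ and $V(n)=qV(n_1)+O(\lambda(n))$. Since $n+2\le C(n_1+2)$, we have $\lambda(n_i)\le\lambda(n_j)+C(j-i)$ for $i\le j$. Iterating and summing the errors proves \eqref{eq:orbit}.

As $(1-q/2)n\le U(n)\le n$, the first relation in \eqref{eq:orbit} implies $n_j\le C(1+Q^{-j}n)$. The second, with $j=\lfloor\log_Qn\rfloor$, then gives $|V(n)|\le Cn^\kappa$. Substituting $U(n)=(1-q/Q)n+(q/Q)V(n)$ into the first relation completes \eqref{eq:position}.

For $n\le n'$, put $\delta_j:=n'_j-n_j$. Monotonicity of $\Pi$ gives $\delta_j\ge0$, and \eqref{eq:orbit} gives
\begin{equation}\label{eq:pair}
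\begin{aligned}
Q^{-j}(\delta_0-q\delta_1)&=\delta_j-q\delta_{j+1}+O(\lambda(n'_j)),\\
q^{-j}(\delta_0-Q\delta_1)&=\delta_j-Q\delta_{j+1}+O(\lambda(n'_j)).
\end{aligned}
\end{equation}
Since $\delta_j-Q\delta_{j+1}\le\delta_j-q\delta_{j+1}$,
$$
V(n')-V(n)=\delta_0-Q\delta_1\le q^j\bigl(Q^{-j}\delta_0+C\lambda(n'_j)\bigr).
$$
Taking $j=\lfloor\log_Q\delta_0\rfloor$ proves \eqref{eq:holder}.
\end{proof}

For $k,y\in\Z_+$, define the \emph{cell}
$$
I_k(y):=\bigl[\Pi^k(\lfloor Q^ky\rfloor),\ \Pi^k(\lfloor Q^k(y+1)\rfloor)\bigr].
$$
For each $k$ the cells cover $[0,\infty)$. By \eqref{eq:position}, $I_k(y)$ lies within $C(1+y)^\kappa$ of $y$. The next estimate will limit how many extinctions can merge into one.

\begin{lemma}[Cells]\label{lem:cells}
Uniformly in $k\ge0$, $N\ge2$ and $s\ge1$, at most $CN(s^{-1}\log N)^{1/\kappa}$ of the cells $I_k(y)$, $y\le N$, have length at least $s$. Consequently, any $r$ of these cells together contain at most $Cr^{1-\kappa}N^\kappa\log N$ integers.
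\end{lemma}

\begin{proof}
Apply \eqref{eq:pair} to $n=\lfloor Q^ky\rfloor$ and $n'=\lfloor Q^k(y+1)\rfloor$. For $j\ge k$ it gives $\delta_j\le q\delta_{j+1}+C\log N$. So the length of the cell satisfies
$$
\delta_k\le q^l(\delta_{k+l}+C_1\log N),\qquad l\ge0 .
$$
We may assume $2C_1\log N\le s\le CN^\kappa$, since otherwise the first assertion is trivial. Take the largest $l$ with $q^lC_1\log N\le s/2$. If $\delta_k\ge s$, then $\delta_{k+l}\ge1$. This means that the nondecreasing integer sequence $\Pi^{k+l}(\lfloor Q^ky\rfloor)$ increases between $y$ and $y+1$. By \eqref{eq:position}, this happens for at most
$$
C(1+NQ^{-l})\le CN(s^{-1}\log N)^{1/\kappa}
$$
values of $y\le N$. It follows that the $i$-th longest cell contains at most $C(N/i)^\kappa\log N$ integers. Summing over $i\le r$ proves the second assertion.
\end{proof}

We call $\Pi(i+1)-\Pi(i)$ the \emph{step} of $\Pi$ at $i$.

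\begin{lemma}[Amplification]\label{lem:amplify}
There is $C_0<\infty$ with the following property. If the step at $i$ is at least $C_0\lambda(i)$, then for every $k\ge1$ the step at
$$
i^{(k)}:=\max\{n:\Pi^k(n)\le i\}
$$
is at least $q^k$.
\end{lemma}

\begin{proof}
Take $n=i^{(k)}$ and $n'=n+1$. Then $n_k\le i<n'_k$, so $\delta_{k+1}\ge C_0\lambda(i)$. Also $n'_k\le C(i+1)$ by \eqref{eq:position}. Subtracting the two relations in \eqref{eq:pair} gives
$$
(Q-q)\delta_{k+1}\le Qq^{-k}\delta_1+C\lambda(i).
$$
For large $C_0$ this forces $\delta_1\ge q^k$.
\end{proof}

\section{Convergence of the fluctuations}\label{sec:limit}

\begin{lemma}\label{lem:high}
For every $y>0$, with positive probability $f(n)\ge\gamma n+yn^\kappa$ for all large $n$. In particular, $\P(\cS)>0$.
\end{lemma}

\begin{proof}
Fix $\max\{0,2\kappa-1\}<\kappa'<\kappa$, and put $\chi(t):=yt^\kappa+t^{\kappa'}$ and $\psi(t):=\gamma t+\chi(t)$. Let $t=t(n)$ be the least integer with $m\psi(t)\ge n+K_n$. Then $t=n/Q-q\chi(t)+O(\log n)$, and hence
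$$
n-t=\gamma n+yn^\kappa+Q^{\kappa-\kappa'}n^{\kappa'}+O(n^{2\kappa-1}+\log n).
$$
For large $n$ we thus have $n-t\ge\psi(n)$ and $n/m\le t<n$. Lemma~\ref{lem:founders}(ii), with $s=t$, gives
$$
\P\bigl(f(t(n))\ge\psi(t(n)),\ f(n)<\psi(n)\mid\cF_1\bigr)\le Cn^{-10}.
$$

Let $h$ be large, and condition on the event that generation $1$ contains an $(h+L)$-founder. This event has positive probability. Apply the first bound in \eqref{eq:retained} up to generation $\lceil h/m\rceil$, and the second bound from then on. With conditional probability bounded below uniformly in $h$, we get $A_n\ge c\mu^n\ge\mu^{\psi(n)}$ for all $n\in[h/m,h]$. By induction, $f(n)\ge\psi(n)$ then holds for all $n>h$, outside an event of conditional probability at most $Ch^{-9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} and of Theorem~\ref{thm:structure}(i), (iii)]
Define
$$
G_k(x):=\frac{V(\lfloor Q^kx\rfloor)}{Qq^k},\qquad \omega(x,y):=C(y-x)^\kappa\log\frac{2y}{y-x},
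$$
with $C$ as in \eqref{eq:holder}. Let $\underline G$ and $\overline G$ be the lower and upper limits of $G_k$. They are locally bounded by \eqref{eq:position}.

Fix $x<y$. For $k'\ge k$, put $n^*:=\Pi^{k'-k}(\lfloor Q^{k'}x\rfloor)$. Lemma~\ref{lem:orbits} gives, uniformly in $k'$,
$$
n^*=Q^kx+O(q^k),\qquad G_{k'}(x)=\frac{V(n^*)}{Qq^k}+O(kq^{-k}).
$$
Applying \eqref{eq:holder} to $n^*$ and $\lfloor Q^ky\rfloor$, we get $G_k(y)\le G_{k'}(x)+\omega(x,y)+o(1)$ as $k\to\infty$, uniformly in $k'\ge k$. Therefore
\begin{equation}\label{eq:cross}
\overline G(y)\le\underline G(x)+\omega(x,y),\qquad 0<x<y .
\end{equation}
Letting first $x\downarrow z$ and then $y\downarrow z$ shows that $\underline G$ and $\overline G$ have a common right limit at $z$. Call it $G(z)$. Letting first $y\uparrow z$ and then $x\uparrow z$ shows that they also have a common left limit. Hence $G$ is c\`adl\`ag, and this left limit is $G(z-)$. Theorem~\ref{thm:structure}(i) follows from \eqref{eq:cross}, and $G(Qx)=qG(x)$ follows from $G_k(Qx)=qG_{k+1}(x)$.

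Let $n_k\sim Q^kx$. Compare $n_k$ with $\lfloor Q^k(x\pm\varepsilon)\rfloor$ using \eqref{eq:holder}, and let $\varepsilon\downarrow0$. This gives
\begin{equation}\label{eq:Vlimit}
G(x)\le\liminf_k\frac{V(n_k)}{Qq^k}\le\limsup_k\frac{V(n_k)}{Qq^k}\le G(x-).
\end{equation}
By \eqref{eq:sandwich}, there is $n'=n+O(\log n)$ with
$$
V(n')/Q-C\log n\le f(n)-\gamma n\le V(n)/Q+C .
$$
So \eqref{eq:Vlimit} proves the assertion for the population. Theorem~\ref{thm:structure}(iii) now follows from Lemma~\ref{lem:high} and right-continuity.

For the maximum, we first show that
\begin{equation}\label{eq:max}
m\,\ainv(M_n)=\ell(n)+O(\log n).
\end{equation}
Take $h=\lfloor\ell(n)-3K_n\rfloor$. By \eqref{eq:slope}, $T(h+K_h)<n\le h$, so $M_n\ge b_h$ by Lemma~\ref{lem:global}(ii). Now take $h=\lceil\ell(n)+3K_n\rceil$. By Lemma~\ref{lem:global}(i), there is no $(h-L)$-founder up to generation $n$. Choose $\theta<1$ with $2\theta Q>m$. Since $h\sim Qn$, Lemma~\ref{lem:global}(iv) shows that no ancestral line of length $n$ has two displacements $\ge b_{\lceil\theta h\rceil}$. So $M_n<b_h$ by \eqref{eq:dichotomy}, and \eqref{eq:max} follows.

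Finally, put $h:=\lfloor\ell(n)\rfloor$ and $h':=\lfloor h+5K_h\rfloor$. Since $T(h)\le n<T(h+1)$, \eqref{eq:PiT} gives $\Pi(h)\le n\le\Pi(h')$. With \eqref{eq:max}, this yields
$$
V(h')/m-C\log n\le\ainv(M_n)-\gamma n\le V(h)/m+C\log n .
$$
For $n=n_k$, both $h$ and $h'$ are asymptotic to $Q^{k+1}x$. As $mq^k=Qq^{k+1}$, \eqref{eq:Vlimit} proves the assertion for the maximum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolaw}]
Work under $\P(\,\cdot\mid\cS)$. Put $Y_n:=n^{-\kappa}(f(n)-\gamma n)$ and $w_n(y):=\mu^{\gamma n+yn^\kappa}$, so that $A_n=w_n(Y_n)$. By Theorems~\ref{thm:limit} and~\ref{thm:structure}(iii), $(Y_n)$ is tight and $\liminf\P(Y_n\ge y)>0$ for every $y$.

Suppose that $(A_n-\alpha_n)/\beta_n$ converges in law along a subsequence, and let $y$ be large. Both $\{Y_n\le y\}$ and $\{Y_n\ge y+1\}$ have probability bounded away from zero. By tightness, an interval of length $C_y\beta_n$ therefore contains both $w_n(y)$ and $w_n(y+1)$. Since $w_n(y+1)/w_n(y)\to\infty$, we get $w_n(y)=o(\beta_n)$. As $y$ is arbitrarily large, $A_n/\beta_n\to0$ in probability, so the limit law is degenerate.

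The same proof applies to $M_n$, with $Y_n:=n^{-\kappa}(\ainv(M_n)-\gamma n)$ and $w_n(y):=a(\gamma n+yn^\kappa)$. The extra hypothesis ensures that $w_n(y')/w_n(y)\to\infty$ whenever $y'>y$.
\end{proof}

\section{Mass extinctions}\label{sec:crash}

\subsection{A local comparison}

Call $n$ \emph{$x$-regular} if
$$
T(n-x)-x\le g(n)\le T(n+x).
$$
By \eqref{eq:gT}, every large $n$ is $2K_n$-regular. At a prescribed generation we can take $x$ much smaller.

\begin{lemma}\label{lem:regular}
For large $n$ and $s,x\in\Z_+$, there are events $\cE_s(n,x)$ with
$$
\P(\cE_s(n,x)^c\mid\cF_s)\le C\mu^{-x/m}
$$
and the following property. Almost surely on $\cS$, for all large $n$, all $s$ and all $x\in[(\log n)^{1/4},\log n]$, generation $n$ is $x$-regular provided that $\cE_s(n,x)$ occurs and
\begin{equation}\label{eq:fresh}
B_s\le\mu^{n/m}\quad\text{and there is no $(n-L)$-founder up to generation $s$.}
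\end{equation}
\end{lemma}

\begin{proof}
For $t<n$, let $Y_t$ count the vertices of generation $n$ whose ancestor in generation $t+1$ is an $(n-L)$-founder. Then $\E[Y_t\mid\cF_t]\le CA_t\mu^{n-t-n/m}$. Put $\sigma:=T_s(n-x)$. Let $\cE_s(n,x)$ be the event that
\begin{enumerate}
\item statement (ii) of Lemma~\ref{lem:founders} holds with $\max\{x-1,0\}$ in place of $x$;
\item there is no $(n-L)$-founder in generations $s+1,\dots,\sigma$;
\item $Y_{\sigma+r}\le(r+1)^2\mu^{x/2}A_{\sigma+r}\mu^{n-\sigma-r-n/m}$ whenever $0\le r<n-\sigma$.
\end{enumerate}
The probability bound follows from Lemma~\ref{lem:founders} and from Markov's inequality at the stopping times $\sigma+r$.

Suppose that \eqref{eq:fresh} also holds. Then
$$
T(n-x)\le\sigma\le T_s(n+x-1)\le T(n+x)<n,
$$
so (i) gives $g(n)\le T(n+x)$. For the other inequality, \eqref{eq:slope}, \eqref{eq:lip} and \eqref{eq:gT} imply
$$
g(\sigma+r)-g(\sigma)\ge\max\{-C,\ r/m-C\log n\},\qquad 0\le r<n-\sigma .
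$$
Also $A_\sigma\le C\mu^{n/m}$, by \eqref{eq:slope} if $\sigma>s$ and by \eqref{eq:fresh} if $\sigma=s$. Using \eqref{eq:onejump}, (ii) and (iii), we find
$$
A_n\le2\sum_rY_{\sigma+r}\le2\mu^{x/2+n-n/m}\sum_r(r+1)^2\mu^{-g(\sigma+r)}\le C(\log n)^3\mu^{n-\sigma+x/2}.
$$
For large $n$, the right-hand side is at most $\mu^{n-T(n-x)+x}$.
\end{proof}

We shall apply this lemma near generation $\ell(t)$, which we therefore need to know in advance. The following observation is close to \cite[Lemma~6.1]{SR}. Put
$$
s(t):=\lfloor3t/4\rfloor,\qquad \hat\ell(t):=\bigl\lfloor m\log_\mu\E[B_t\mid\cF_{s(t)}]\bigr\rfloor .
$$

\begin{lemma}\label{lem:predict}
Almost surely on $\cS$, $\hat\ell(t)=\ell(t)+O(1)$.
\end{lemma}

\begin{proof}
Write $s=s(t)$. The branching property gives $\operatorname{Var}(B_t\mid\cF_s)\le CA_s\mu^{2(t-s)}$. By Chebyshev's inequality and Borel--Cantelli, eventually
$$
\bigl|B_t-\E[B_t\mid\cF_s]\bigr|\le tA_s^{1/2}\mu^{t-s}=\mu^{(3\gamma/8+1/4)t+o(t)} .
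$$
This is $o(B_t)$, because $\gamma>1/2$.
\end{proof}

\subsection{From early founders to large steps}

\begin{proposition}\label{prop:steps}
Let $\cI\subset(0,\infty)$ be a nonempty bounded open interval. There are integers $j'=j+O(\log j)$ such that, almost surely on $\cS$, the interval $Q^{j'}\cI$ contains $Q^{j-o(j)}$ integers at which the step of $\Pi$ is at least $j^2$.
\end{proposition}

\begin{proof}
Put $N:=Q^j$ and
$$
x:=\lceil(\log N)^{1/3}\rceil,\qquad J_k:=10m^2x\,(1+1/m)^k,\qquad D:=mJ_0,\qquad w:=\lceil(\log N)^2\rceil .
$$
Let $k_0$ be the least $k$ with $J_k\ge(\log N)^4$. Then $k_0=O(\log j)$, and we set $j':=j+k_0$. Probabilities of order $e^{-cx}$ are summable in $j$, so events with such probabilities may be discarded. All pathwise statements below are for large $j$, almost surely on $\cS$.

\emph{Step 1: many early founders.}
Fix a non-degenerate compact interval $\cI'\subset\cI$, and let $\cH$ be the set of multiples of $w$ in $N\cI'$. Put $\sigma_h:=T^*(h-2D)$. Call $h\in\cH$ \emph{open} if
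$$
\sigma_h<h/2,\qquad \sigma_h<T(h-D),\qquad\text{and there is no $h$-founder up to generation $\sigma_h$.}
$$
This is an $\cF_{\sigma_h}$-measurable event. We claim that at least half of $\cH$ is open.

The first condition holds for all $h\in\cH$, since $\sigma_h\sim h/Q$. The differences $\sigma_h-\sigma_{h-w}$ sum to $O(N)$, so all but $o(|\cH|)$ of them are at most $(\log N)^3$. For those $h$, \eqref{eq:slope} gives
$$
B_{\sigma_h}\le CN\mu^{(h-w-2D)/m}+C(\log N)^3\mu^{(h-2D)/m}<\mu^{(h-D)/m},
$$
which is the second condition. By Lemma~\ref{lem:founders}(i) and Markov's inequality, outside an event of probability $C\mu^{-D/m}$, at most a quarter of the $h\in\cH$ have an $h$-founder up to generation $T(h-D)$. This proves the claim.

Call an open $h$ a \emph{seed} if generation $\sigma_h+1$ contains at least $x$ vertices that are $(h+L)$-founders, and no $(h+2L)$-founder. For open $h$, the number $A:=A_{\sigma_h}$ lies between $\mu^{(h-2D)/m}$ and $\mu^{(h-D)/m}$. By \eqref{A1} and \eqref{eq:window}, the conditional probability that $h$ is a seed is at least
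$$
\binom Ax(c\mu^{-h/m})^x(1-C\mu^{-h/m})^A\ge\frac12\Bigl(\frac{c\mu^{-2D/m}}x\Bigr)^x=:p=N^{-o(1)} .
$$
If $h$ is open and $h'\ge h+w$, then $\sigma_{h'}\ge\sigma_h+1$. So the outcome of each trial is known before the next one begins. Put $\nu:=\lfloor p|\cH|/5\rfloor=N^{1-o(1)}$. By comparison with a binomial variable, the probability that half of $\cH$ is open but there are fewer than $\nu$ seeds is at most $e^{-c\nu}$. Thus there are at least $\nu$ seeds.

\emph{Step 2: regularity along the future of a seed.}
For a seed $h$, define
$$
t_0:=h+2x,\qquad t_{k+1}:=\max\{t_k,\ \hat\ell(t_k)+2x\}.
$$
By induction, $\sigma_h+1\le s(t_0)\le s(t_1)\le\cdots$ are stopping times, and $t_{k+1}$ is $\cF_{s(t_k)}$-measurable. Call the seed \emph{good} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item One of its $(h+L)$-founders has at least $c\mu^{h-\sigma_h-1}$ retained descendants in generation $h$, with $c$ as in \eqref{eq:retained}.
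\item The event $\cE_{\sigma_h+1}(n,x)$ occurs for $t_0\le n\le t_0+(\log N)^5$.
\item The event $\cE_{s(t_k)}(n,x)$ occurs for $|n-t_{k+1}|\le(\log N)^5$ and $0\le k<k_0$.
\end{enumerate}
The bound of Lemma~\ref{lem:regular} extends to a stopping time $s$ and an $\cF_s$-measurable $n$, by decomposing over their values. Given $\cF_{\sigma_h+1}$, a seed therefore fails to be good with probability at most
$$
(1-c)^x+Ck_0(\log N)^5\mu^{-x/m}\le e^{-c'x}.
$$
By Markov's inequality, we may assume that at least half of the first $\nu$ seeds are good.

Fix a good seed. By Lemma~\ref{lem:predict},
\begin{equation}\label{eq:tk}
t_{k+1}=\ell(t_k)+2x+O(1)\sim Qt_k,\qquad\text{so}\qquad T(t_{k+1}-3x)\le t_k<T(t_{k+1}-x).
\end{equation}
In particular, $\log t_k\sim\log N$ for $k\le k_0$. Condition \eqref{eq:fresh} holds in (b) by the definition of a seed and \eqref{eq:slope}. It holds in (c) by Lemma~\ref{lem:global}(i), because $T(n-L-K_n)\sim t_k$ exceeds $s(t_k)$. Hence every $n$ listed in (b) or (c) is $x$-regular.

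\emph{Step 3: the delay grows.}
We prove by induction that
\begin{equation}\label{eq:plateau}
B_{\lfloor t_k+J_{k+1}\rfloor}\le2B_{t_k},\qquad 0\le k<k_0 .
\end{equation}
By \eqref{eq:tk}, this inequality implies
\begin{equation}\label{eq:delay}
T(t_{k+1}-x)\ge t_k+J_{k+1}.
\end{equation}
Write $t_{-1}:=\sigma_h$. We first check that there is $n_0\le t_k$ with
\begin{equation}\label{eq:drop}
f(n_0)\ge t_k-t_{k-1}-4x,\qquad g(t_k+r)\ge t_{k-1}+J_k+\frac rm-2x\quad(0\le r\le J_{k+1}).
\end{equation}
For $k=0$, take $n_0=h$ and use (a). For the second inequality, regularity and \eqref{eq:lip} give
$$
g(t_0+r)\ge T(h+r)-x\ge T(h-D)+\frac{D+r}m-2x,
$$
and we have $T(h-D)>\sigma_h$ and $D/m=J_0$. For $k\ge1$, take $n_0=t_k-4x$. Regularity and \eqref{eq:tk} give $g(n_0)\le t_{k-1}$. The second inequality follows from regularity, \eqref{eq:lip} and \eqref{eq:delay} for $k-1$.

By \eqref{eq:drop}, for $0\le r\le J_{k+1}=(1+1/m)J_k$,
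$$
f(t_k+r)-f(n_0)\le\Bigl(1-\frac1m\Bigr)r-J_k+6x\le-\frac{J_k}{m^2}+6x\le-\frac{2J_k}{5m^2}.
$$
The sum of these $A_{t_k+r}$ is therefore at most $A_{n_0}\le B_{t_k}$. This proves \eqref{eq:plateau}.

Now use \eqref{eq:tk} and \eqref{eq:delay} with $k=k_0-1$, together with \eqref{eq:PiT}. They show that $\Pi$ increases by at least $(\log N)^4$ within distance $C\log N$ of $t_{k_0}$. So there is an integer $i(h)=t_{k_0}+O(\log N)$ at which the step is at least $j^2$.

\emph{Step 4: many of these steps are distinct.}
By \eqref{eq:tk} and \eqref{eq:PiT},
$$
\Pi(t_{k+1}-C\log N)\le t_k\le\Pi(t_{k+1}+C\log N).
$$
By \eqref{eq:lip}, $\Pi(n+r)\ge\Pi(n)+r/(2m)-C$ for large $n$ and $r\ge0$. Induction on $k$ then gives
$$
\Pi^{k_0}(t_{k_0}-R)\le t_0\le\Pi^{k_0}(t_{k_0}+R),\qquad R:=C(2m)^{k_0}\log N=(\log N)^{O(1)} .
$$
Thus $t_0=h+2x$ belongs to a cell $I_{k_0}(y)$ with $|y-Q^{-k_0}i(h)|\le(\log N)^{O(1)}$. In particular $y=h+O(N^\kappa)$, so $i(h)\in Q^{j'}\cI$.

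Suppose that $i(h)$ takes $r$ values as $h$ ranges over the good seeds. Then $r(\log N)^{O(1)}$ cells with index at most $CN$ cover at least $\nu/2=N^{1-o(1)}$ integers. Lemma~\ref{lem:cells} forces $r\ge N^{1-o(1)}$.
\end{proof}

\subsection{Counting jumps and extinctions}

We assume that Proposition~\ref{prop:steps} holds simultaneously for all intervals with rational endpoints. Fix one such interval $\cI$, and let $E_j\subset Q^{j'}\cI$ be the set of integers it provides. For large $j$, Lemma~\ref{lem:amplify} applies to every $i\in E_j$. So the step at $i^{(k)}$ is at least $q^k$ for all $k\ge1$.

Define $y_k(i)$ to be the integer $y$ with $\lfloor Q^ky\rfloor\le i^{(k)}<\lfloor Q^k(y+1)\rfloor$. Then $i\in I_k(y_k(i))$, and hence $y_k(i)=i+O(i^\kappa)$. By Lemma~\ref{lem:cells},
\begin{equation}\label{eq:distinct}
\#\{y_k(i):i\in E_j\}\ge Q^{j-o(j)},\qquad\text{uniformly in }k\ge1 .
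\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii)]
Let $[x_1,x_2]$ be the given interval, and choose $\cI$ with closure in $(x_1,x_2)$. Fix a large $j$. Pass to a subsequence of $k$ along which, for every $i\in E_j$, the index $y_k(i)$ is constant and $Q^{-k}i^{(k)}$ converges to some $z_i\in[y_k(i),y_k(i)+1]$. By \eqref{eq:distinct}, there are $Q^{j-o(j)}$ distinct points $z_i$, and they all lie in $Q^{j'}[x_1,x_2]$. Since
$$
V(i^{(k)})-V(i^{(k)}+1)\ge Qq^k-1,
$$
\eqref{eq:Vlimit} gives $G(z_i-)-G(z_i)\ge1$. By self-affinity, $G$ has $Q^{j-o(j)}$ jumps of size at least $q^{-j'}$ in $[x_1,x_2]$. As $j'\sim j$ and $Q=q^{1/\kappa}$, this proves the lower bound.

For the upper bound, choose $\delta=\varepsilon^{1/\kappa+o(1)}$ so that $\omega(x,y)\le\varepsilon/2$ for all points $x<y$ of $[x_1,x_2]$ at distance at most $\delta$. Take any $r$ jumps of size at least $\varepsilon$ in $(x_1,x_2]$. Partition the interval by these points and by a grid of mesh $\delta$. Part (i) of the theorem gives
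$$
G(x_2)-G(x_1)\le(r+C/\delta)\,\varepsilon/2-r\varepsilon .
$$
Hence $r\le C/\delta+C/\varepsilon=\varepsilon^{-1/\kappa+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crash}]
Note that $g(i+1)-g(i)=1+\log_\mu(A_i/A_{i+1})$. Suppose that $i\le n$ is large and $A_{i+1}\le e^{-n^\beta}A_i$. By \eqref{eq:sandwich}, $\Pi$ has a step of size at least $cn^\beta/\log n$ within distance $C\log n$ of $i$. Each step of $\Pi$ is contained in a cell $I_1(y)$, and each such cell consists of at most $Q+1$ steps. Lemma~\ref{lem:cells} therefore bounds the number of these $i$ by $n^{1-\beta/\kappa}(\log n)^{O(1)}$.

For the lower bound, fix $\beta<\beta'<\kappa$ and take $\cI=(1,2)$. Put $j:=\lfloor(1-\beta'/\kappa)\log_Qn\rfloor$, and let $k$ be the largest integer with $Q^{j'+k}\le n/4$. Then $q^k=n^{\beta'+o(1)}$. By \eqref{eq:distinct}, there are $n^{1-\beta'/\kappa-o(1)}$ integers in $[cn,n-1]$ at which the step of $\Pi$ is at least $q^k$. By \eqref{eq:sandwich}, $g$ increases by at least $q^k-C$ over the $C\log n$ generations ending with such a step. One of these generations $i$ therefore satisfies
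$$
\log(A_i/A_{i+1})\ge cq^k/\log n\ge n^\beta .
$$
Each $i$ arises from at most $C\log n$ steps. Letting $\beta'\downarrow\beta$ proves the first assertion.

The second assertion follows by letting $\beta\uparrow\kappa$, since $f(i)=\gamma i+O(i^\kappa)$.
\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

\begin{enumerate}[leftmargin=*]
\item \textit{The law of $G$.}
The function $x^{-\kappa}G(x)$ is log-periodic and almost surely non-constant. We have not shown that its one-point law depends on $x$, or that this law has no atoms. Nor have we excluded a countable set of deterministic points at which $G$ jumps with positive probability.

\item \textit{Genealogy.}
The mechanism suggests that sampled lineages merge only near the generations $n/Q,n/Q^2,\dots$. The questions of \cite{SR} about the law of the merging time and about the extremal process are not settled here. They require the relative sizes of competing families up to constant factors.

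\item \textit{Stretched exponential tails.}
For the tails of \cite{Gan}, condition \eqref{A2} fails, because earlier jumps make up a positive fraction of a particle's position. We expect a nonlinear version of \eqref{eq:iterative} and a similar limit, with an exponent that also depends on the tail index.
\end{enumerate}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
(i) Condition (CAL) of \cite{SR} gives \eqref{A1}. Their left-tail condition includes $\sum_nn\,\P(X<-b_{n-1}/n)<\infty$, which gives \eqref{A3}. Lemma A.1 of \cite{SR} states that $a(ct)>t\,a(dt)$ for $0<d<c$ and large $t$. Applying it twice gives $b_n\ge n^2b_{\lceil\theta n\rceil}$ for $\theta<1$ and large $n$. So \eqref{A2} will follow once we show that $b_n\ge2b_{n-L}$.

Their condition (BJ) states that, for some $L_0$,
$$
\sum_n\mu^n\,\P\Bigl(X_1+\dots+X_n\ge b_n,\ \max_{i\le n}X_i<b_{n-L_0}\Bigr)<\infty .
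$$
Choose $L>L_0$ with $\P(b_{n-L}\le X<b_{n-L_0})\ge c\mu^{-n/m}$. Suppose that $b_n<2b_{n-L}$. The event in (BJ) then occurs if three displacements lie in $[b_{n-L},b_{n-L_0})$ and all the others lie in $[-b_{n-L}/n,b_{n-L_0})$. As $b_n/n\to\infty$, this has probability at least $\mu^{-3n/m-o(n)}$. Since $m>4$, only finitely many such $n$ exist.

(ii) Condition \eqref{A1} is immediate. For a regularly varying tail of index $-\alpha$, we have $b_n/b_{n-1}\to\mu^{1/(m\alpha)}>1$. This gives \eqref{A2}, and also $b_n\ge2b_{n-L}$ for suitable $L$. For the tail $\exp\{-(\log x)^\alpha\}$, we have $(\log b_n)^\alpha=(n/m)\log\mu+o(1)$. Hence
$$
\log b_n\sim cn^{1/\alpha},\qquad \log b_n-\log b_{n-1}\ge c'n^{1/\alpha-1}\ge1/n
$$
for large $n$. The same estimates hold for a lognormal law with $\alpha=2$, since the standard Gaussian hazard rate at $z$ is asymptotic to $z$. In both cases $b_n-b_{n-1}\ge b_{n-1}/n\ge n\,b_{\lceil\theta n\rceil}$ for large $n$, which is \eqref{A2} with $L=1$.
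\end{proof}

\end{document}
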